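\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\proof{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\square$ \bigskip}}
\def\sL{{\cal L}}
\def\E{{\mathbb E}\,}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\al{\alpha}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\grad{\nabla}
\def\norm#1{\Vert #1\Vert}
\def\dist{{\rm dist}}

\begin{document}

\title{Uniqueness for martingale problems with degenerate H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove uniqueness for the martingale problem for $\sum a_{ij}D_{ij}$
when $a$ is H\"older continuous of order $\al\in(0,2)$ and is allowed to
degenerate. In particular, the smallest eigenvalue of $a$ may vanish on a
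non-characteristic hypersurface to any order less than $2\al/(2-\al)$. In three
or more dimensions uniqueness can fail at order $2\al/(2-\al)$.
\end{abstract}

\section{Introduction}

Let $a$ be a bounded continuous function on $\R^d$ whose values are symmetric
nonnegative definite matrices, and let
\begin{equation}\label{defL}
\sL f(x)=\sum_{i,j=1}^d a_{ij}(x)D_{ij}f(x).
\end{equation}
A probability $\P$ on the continuous paths in $\R^d$ solves the martingale
problem for $\sL$ started at $w$ if $X_0=w$ almost surely and
$f(X_t)-\int_0^t\sL f(X_r)\,dr$ is a martingale for each $f\in C_b^2$. A solution
always exists \cite[Theorem 6.1.7]{SV}. The question is when there is only one.

There are two classical answers, both in Stroock and Varadhan \cite{SV}. If $a$ is
positive definite at every point, continuity is enough. If $a$ has bounded second
derivatives, no positivity is needed, because $a^{1/2}$ is then Lipschitz. Bass
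and Perkins \cite{BP} found a short proof of uniqueness for $a$ H\"older continuous
and uniformly positive definite. Under uniform ellipticity it is also known that
$a$ may be in VMO \cite{K2}, or measurable in one variable and VMO in the others
\cite{KK}, or discontinuous on a closed set of small dimension \cite{S1}.
Measurability alone does not suffice when $d\ge3$ \cite{N,S2}.

When $d\geq2$ and $a$ is both rough and degenerate, the results we know of
prescribe the form of the degeneracy. One fixes a smooth model operator and
inserts rough but nondegenerate factors into it. The models include the
generators of super-Markov chains \cite{ABBP,BP2} and Kolmogorov chains
\cite{M1,Br,P,M2}; the paper \cite{M1} uses the method of \cite{BP}. For a priori
estimates when the model is a H\"ormander operator, see \cite{BZ}.

Here we keep the operator and the H\"older condition of \cite{BP}, and ask how much
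positivity is needed if no structure is assumed. Girsanov's example \cite{G}
suggests the answer. If $a(x)=|x|^\al I$ near $0$, with $\al<d\wedge 2$, a
solution started at $0$ may stay there, or it may travel a distance of order
$h^{1/(2-\al)}$ in time $h$. We show that uniqueness holds as soon as the noise
spreads the process faster than this in every direction. For rough drifts, such
comparisons of scales appear in \cite{DF,C}.

We do not compare $\sL$ with a constant coefficient operator. We average a
solution of the resolvent equation over a small ellipsoid that travels with the
diffusion. The second and third derivatives of the average form an approximate
martingale. If it starts where its length is nearly maximal, it can have
little quadratic variation, and this is incompatible with the presence of noise.
The argument is a form of Bernstein's method applied one scale at a time. Maximum
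principles at a single frequency have been used for jump processes, for example
in \cite{CZZ}.

Let $\lam(x)$ be the smallest eigenvalue of $a(x)$. For $0<\al\le1$ let $[a]_\al$ be
the H\"older seminorm of $a$ of order $\al$. For $1<\al<2$ we require $a\in C^1$
and put $[a]_\al=[Da]_{\al-1}$.

\begin{theorem}\label{main}
Let $0<\al<2$ and $0<p\le 1$. There exists $K=K(d,\al,p)$ with the following
property. Suppose $a$ is bounded and nonnegative definite, and $[a]_\al\le H$ for
some $H>0$. Suppose there is $h_0>0$ such that, for each $x\in\R^d$ and $h\le h_0$,
some solution $\P$ started at $x$ satisfies
\begin{equation}\label{spread}
\P\Big(\int_0^h\lam(X_t)\,dt\ge K(Hh)^{2/(2-\al)}\Big)\ge p.
\end{equation}
Then the martingale problem for $\sL$ has exactly one solution from each starting
point.
\end{theorem}

If $a$ is uniformly positive definite, the integral in \eqref{spread} is at least
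$ch$, and we recover the theorem of \cite{BP}. In general $\det a$ may vanish on a
set of positive measure; see Remark \ref{fat}. The next theorem gives a condition
that can be read off from the coefficients.

\begin{theorem}\label{geom}
Let $0<\al<2$, and let $a$ be bounded and nonnegative definite with
$[a]_\al<\infty$. Let $\Sigma$ be a closed set and $0<\eta<1$. Suppose that for each
$x\in\Sigma$ and $r\le\eta$ there is a vector $v$ with $|v|\le1$ and
\begin{equation}\label{nonchar}
\dist(x+ra(x)v,\Sigma)\ge\eta r.
\end{equation}
If $\lam(x)\ge c_1(1\wedge\dist(x,\Sigma))^\beta$ for all $x$, where $c_1>0$ and
$$0\le\beta<\frac{2\al}{2-\al},$$
then the martingale problem for $\sL$ has exactly one solution from each starting
point.
\end{theorem}

Condition \eqref{nonchar} holds if $\Sigma=\{x_1=0\}$ and $a_{11}$ is bounded below
by a positive constant. It also holds if $\Sigma$ is a closed subset of a compact
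$C^1$ hypersurface whose normal is nowhere in the kernel of $a$. For smooth
coefficients, hypoellipticity in the presence of such hypersurfaces was studied
by Bell and Mohammed \cite{BM}. The bound on $\beta$ tends to $0$ as $\al\to0$ and
to $\infty$ as $\al\to2$, so it joins the two classical results. It is exact.

\begin{theorem}\label{counter}
Let $d\ge3$, $0<\al<2$ and $\beta=2\al/(2-\al)$. There is a bounded diagonal $a$,
smooth off $\{x_1=0\}$, with
$$[a]_\al<\infty,\qquad a_{11}\equiv1,\qquad \lam(x)\ge c_1(1\wedge|x_1|)^\beta$$
for some $c_1>0$, such that the martingale problem for $\sL$ has two solutions
started at the same point.
\end{theorem}

In this example every solution satisfies \eqref{spread} for some positive $K$ and
$p$, by the proof of Theorem \ref{geom}. So in Theorem \ref{main} the exponent
cannot be increased and $K$ cannot be arbitrary. We have not determined whether
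Theorem \ref{geom} is sharp when $d=2$. Our theorems do not contain the results
quoted above for coefficients that fail to be H\"older continuous, nor those
for the particular degenerate models.

Section 2 contains the estimates, and Sections 3, 4 and 5 contain the proofs of
the three theorems. Drifts are discussed in Remark \ref{drift}. We write $|\cdot|$
for the Euclidean norm of a vector, matrix or tensor, and $\norm{\cdot}$ for the
supremum norm. Unnumbered constants $c$ are positive and finite, and need not be
the same at each appearance.

\section{Some estimates}

In this section $[a]_\al\le1$. Constants depend only on $d$, $\al$, and the kernels
and moments being considered. Put
$$s=2-\frac\al2\in(1,2),\qquad
N(u)=\sup_{x\ne y}\frac{|\grad u(x)-\grad u(y)|}{|x-y|^{s-1}}.$$
If $u\in C_b^2$, then $N(u)<\infty$ and
\begin{equation}\label{taylor}
|u(x+y)-u(x)-\grad u(x)\cdot y|\le N(u)|y|^s.
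\end{equation}
By a \emph{kernel} we mean a smooth function supported in the unit ball. Call a
kernel \emph{balanced} if its integral against every affine function is zero. Fix
an even nonnegative kernel $\vp$ with integral $1$, and let
$u_\rho(x)=\int u(x+\rho z)\vp(z)\,dz$. Then
\begin{equation}\label{deriv}
\rho^iD^iu_\rho(x)=(-1)^i\int u(x+\rho z)D^i\vp(z)\,dz,
\end{equation}
and the entries of $D^i\vp$ are balanced for $i\ge2$.

\begin{proposition}\label{P2.1}
For $u\in C_b^2$ let $M_i=\sup_{\rho>0}\rho^{i-s}\norm{D^iu_\rho}$. Each of $N(u)$,
$M_2$, $M_3$ is bounded by a constant times each of the others.
\end{proposition}

\proof By \eqref{taylor} and \eqref{deriv}, $M_2+M_3\le cN(u)$. We have
$\norm{\grad u-\grad u_\rho}\le N(u)\rho^{s-1}$. Using this with $\rho=|x-y|/R$ gives
$$N(u)\le 2R^{1-s}N(u)+R^{2-s}M_2.$$
Next, $D^2u_\rho$ differs from $(D^2u_\rho)_{R\rho}=(D^2u_{R\rho})_\rho$ by at most
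$R\rho\norm{D^3u_\rho}$. Hence $M_2\le R^{s-2}M_2+RM_3$. Take $R$ large in both
inequalities. \qed

The next estimate is the H\"older version of a well known one for $C^2$ matrices;
compare \cite[Lemma 3.2.3 and Theorem 5.2.3]{SV}.

\begin{proposition}\label{P2.2}
If $\al>1$, $\nu>0$ and $\sigma=(2a+2\nu I)^{1/2}$, then
$\norm{D\sigma}\le c\nu^{1/2-1/\al}$.
\end{proposition}

\proof Let $\xi$ be a unit vector and $q=\xi^Ta\xi$. Since
$0\le q(x\pm te_k)\le q(x)\pm tD_kq(x)+t^\al$, the choice $t=(q(x)+\nu)^{1/\al}$
gives
$$|D_kq|\le2(q+\nu)^{1-1/\al}\le2(q+\nu)^{1/2}\nu^{1/2-1/\al}.$$
Fix $x$, and write matrices in an orthonormal basis of eigenvectors of $a(x)$, with
eigenvalues $\lam_i$. By polarization,
$|D_ka_{ij}(x)|\le c(\lam_i+\lam_j+\nu)^{1/2}\nu^{1/2-1/\al}$. Differentiating
$\sigma^2=2a+2\nu I$ shows that
$$D_k\sigma_{ij}(x)=\frac{2D_ka_{ij}(x)}{(2\lam_i+2\nu)^{1/2}+(2\lam_j+2\nu)^{1/2}},$$
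and the result follows. \qed

We now construct the travelling ellipsoid. Let $X$ be any solution started at
$x$. After enlarging the probability space we may write
$dX_t=(2a(X_t))^{1/2}dW_t$ for a Brownian motion $W$ \cite[Theorem 4.5.2]{SV}. Let $W'$
be a Brownian motion independent of $(X,W)$. Fix $\delta,\rho\in(0,1]$ and put
$$\nu=\delta+\rho^\al,\qquad\sigma=(2a+2\nu I)^{1/2},\qquad
B_t=\int_0^t\sigma(X_r)^{-1}(dX_r+\sqrt{2\nu}\,dW'_r).$$
By L\'evy's theorem $B$ is a Brownian motion. Let $S(x,v)=\sum_kv_kD_k\sigma(x)$ if
$\al>1$, and let $S=0$ if $\al\le1$. In both cases
\begin{equation}\label{Sbound}
|S(x,v)|\le c\rho^{\al/2-1}|v|.
\end{equation}
For $z\in\R^d$ let $Z^z$ solve the linear equation
$$dZ^z_t=S(X_t,Z^z_t)\,dB_t+\sqrt{2\nu}\,dW'_t,\qquad Z_0^z=\rho z.$$
Then $Z_t^z=Z_t^0+\rho J_tz$, where $J$ is the fundamental matrix of the homogeneous
equation. The process $Y^z=X+Z^z$ satisfies
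\begin{equation}\label{Yeq}
dY_t^z=\big(\sigma(X_t)+S(X_t,Z_t^z)\big)\,dB_t.
\end{equation}

Set $\Gamma_t=|J_t|+|J_t^{-1}|+|Z_t^0|/\rho$. Thus $\Gamma_t\ge1$, and
$|Z_t^z|\le\rho\Gamma_t$ for $|z|\le1$. If $h\le\rho^2/\nu$, then
$h\rho^{\al-2}\le1$. Apply the Burkholder and Gronwall inequalities to the linear
equations for $J$, $J^{-1}$ and $Z^0$. By \eqref{Sbound}, for such $h$ and each
$q\ge2$,
\begin{equation}\label{moments}
\E\sup_{t\le h}\Gamma_t^q\le c,\qquad
\E\sup_{t\le h}|J_t-I|^q\le c(h\rho^{\al-2})^{q/2}.
\end{equation}

For $u\in C_b^2$ and a kernel $\psi$, possibly tensor valued, define
$$U_t^\psi=\int u(Y_t^z)\psi(z)\,dz.$$

\begin{proposition}\label{P2.3}
Let $u\in C_b^2$, $N=N(u)$ and $g=\sL u+\delta\Delta u$. Let $\psi$ be a scalar kernel.

(a) We have
$$dU_t^\psi=\xi_t^\psi\cdot dB_t+\Big(\int g(Y_t^z)\psi(z)\,dz+R^\psi_t\Big)dt,
\qquad |R^\psi_t|\le cN\Gamma_t^4\rho^{s+\al-2},$$
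where the stochastic integral is square integrable for $t\le\rho^2/\nu$.

(b) If $\psi$ is balanced, then
$$\big|\xi_t^\psi+\rho^{-1}\sigma(X_t)(J_t^T)^{-1}U_t^{\grad\psi}\big|
\le cN\Gamma_t^2\rho^{s+\al/2-1}.$$

(c) If $\psi$ is balanced, then
$$\Big|U_t^\psi-\int u(Y_t^0+\rho z)\psi(z)\,dz\Big|\le cN\Gamma_t|J_t-I|\rho^s.$$
\end{proposition}

\proof We omit the subscript $t$. Since $U^\psi$ is a $C^2$ function of $(Y^0,J)$,
It\^o's formula and \eqref{Yeq} give the decomposition in (a), with
\begin{align*}
\xi^\psi&=\int\big(\sigma(X)+S(X,Z^z)\big)\grad u(Y^z)\psi(z)\,dz,\\
R^\psi&=\sum_{i,j}\int F_{ij}(z)D_{ij}u(Y^z)\psi(z)\,dz.
\end{align*}
Here $F(z)=\frac12(\sigma(X)+S(X,Z^z))^2-a(Y^z)-\delta I$. Square integrability
follows from \eqref{moments}.

If $\al\le1$, then $F(z)=\rho^\al I+a(X)-a(X+Z^z)$. If $\al>1$, then
$$F(z)=\rho^\al I+\tfrac12S(X,Z^z)^2+a(X)+\sum_kZ^z_kD_ka(X)-a(X+Z^z).$$
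In the second case, for $|z|\le1$,
\begin{align*}
|F(z)|&\le c(\rho^\al+\rho^{\al-2}|Z^z|^2+|Z^z|^\al),\\
|DF(z)|&\le c\rho|J|(\rho^{\al-2}|Z^z|+|Z^z|^{\al-1}).
\end{align*}
So in both cases $F\psi$ has H\"older seminorm of order $\al\wedge1$ at most
$c\Gamma^2\rho^\al$.

The function $G_j(z)=D_ju(Y^z)$ has H\"older seminorm of order $s-1$ at most
$N(\rho\Gamma)^{s-1}$, and
$$D_{ij}u(Y^z)=\rho^{-1}\sum_l(J^{-1})_{li}D_lG_j(z).$$
We use Young's inequality \cite{Y}: if $\gamma+\gamma'>1$ and $f_1(-1)=0$, then
$|\int_{-1}^1f_1\,df_2|\le c[f_1]_\gamma[f_2]_{\gamma'}$. Since
$(\al\wedge1)+(s-1)>1$, it applies to $F_{ij}\psi$ and $G_j$ on each line parallel to
the $l$th axis. We obtain
$$|R^\psi|\le c\rho^{-1}\Gamma\cdot\Gamma^2\rho^\al\cdot N(\rho\Gamma)^{s-1},$$
which proves (a).

For (b), integration by parts gives
$\int\grad u(Y^z)\psi(z)\,dz=-\rho^{-1}(J^T)^{-1}U^{\grad\psi}$. The matrix $S(X,Z^z)$ is
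affine in $z$. In the term of $\xi^\psi$ containing it we may therefore replace
$\grad u(Y^z)$ by $\grad u(Y^z)-\grad u(Y^0)$. By \eqref{Sbound} that term is at most
$c\rho^{\al/2}\Gamma\cdot N(\rho\Gamma)^{s-1}$.

For (c), note that for $|z|\le1$,
$$|u(Y^0+\rho Jz)-u(Y^0+\rho z)-\rho\grad u(Y^0)\cdot(J-I)z|
\le N(\rho\Gamma)^{s-1}\rho|J-I|,$$
and integrate against $\psi$. \qed

\section{Proof of Theorem \ref{main}}

Replacing $a$ by $a/H$ and $X_t$ by $X_{t/H}$, we may suppose $H=1$. Fix $\theta>0$
and $f\in C^\infty$ with compact support. For $0<\delta\le1$ the matrix $a+\delta I$ is
bounded, H\"older continuous and uniformly positive definite. By Schauder theory
\cite[Theorem 4.3.2]{K1} there is $u^\delta\in C_b^2$ such that
$$\theta u^\delta-\sL u^\delta-\delta\Delta u^\delta=f,\qquad
\norm{u^\delta}\le\norm f/\theta.$$

\begin{proposition}\label{P3.1}
If \eqref{spread} holds with $K$ large enough, depending only on $d$, $\al$ and $p$,
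then $\sup_\delta N(u^\delta)<\infty$.
\end{proposition}

\proof Write $u=u^\delta$ and $N=N(u)$. We may assume $N>N(f)$. In this proof
constants depend only on $d$ and $\al$. By Proposition \ref{P2.1} there is
$b=b(d,\al)\in(0,1]$ with $bM_2\le M_3/2$. Define
$$V(x,\rho)=\rho^{-s}\big(b\rho^2D^2u_\rho(x),\ \rho^3D^3u_\rho(x)\big),\qquad
M=\sup_{x,\rho}|V(x,\rho)|.$$
Then $M$ is comparable to $N$, and the first component of $V$ has norm at most
$M/2$.

Let $\eps\in(0,1/4]$ be a number to be chosen, and put $K=\eps^{-2/(2-\al)}$. Choose
$\rho_0>0$ with $\rho_0^{2-\al}\le h_0\wedge(1+\theta)^{-1}$. We will show that
\begin{equation}\label{claim}
|V(x,\rho)|<(1-\eps)M,\qquad x\in\R^d,\quad\rho\le\rho_0.
\end{equation}
Given this, $M$ is the supremum over $\rho>\rho_0$. So
$M\le c\rho_0^{-s}\norm u$ by \eqref{deriv}, and the proposition follows.

Suppose \eqref{claim} fails at $(x,\rho)$. Then the second component of
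$V(x,\rho)$ has norm at least $M/2$. Let $\nu=\delta+\rho^\al$ and
$$h=(\eps\rho^{2-\al})\wedge(\rho^2/\nu).$$
There is a solution started at $x$ for which
\begin{equation}\label{noise}
\P\Big(\int_0^h(\lam(X_t)+\nu)\,dt\ge\rho^2\Big)\ge p.
\end{equation}
Indeed, if $h=\rho^2/\nu$ any solution will do. Otherwise
$\rho^2=Kh^{2/(2-\al)}$ and we use \eqref{spread}. Apply the construction of
Section 2 to this solution, and set
$$V_t=\rho^{-s}\big(bU_t^{D^2\vp},\ -U_t^{D^3\vp}\big).$$
Thus $V_0=V(x,\rho)$. Write $V_t=V_0+m_t+A_t$, where $m$ is the martingale part
and $A$ is the drift.

We first bound $m$ from above. Here $g=\theta u-f$, so
$N(g)\le(1+\theta)N\le\rho^{\al-2}N$. For balanced $\psi$, \eqref{taylor} gives
$$\Big|\int g(Y_t^z)\psi(z)\,dz\Big|\le cN\Gamma_t^2\rho^{s+\al-2}.$$
Since $h\rho^{\al-2}\le\eps$, Proposition \ref{P2.3}(a) and \eqref{moments} show that
$\E\sup_{t\le h}|A_t|^2\le c\eps^2M^2$. By Proposition \ref{P2.3}(c),
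$$|V_h|\le|V(Y_h^0,\rho)|+cM\Gamma_h|J_h-I|,$$
so $(\E|V_h|^2)^{1/2}\le(1+c\sqrt\eps)M$. Because $|V_0|\ge(1-\eps)M$, it follows that
\begin{equation}\label{upper}
\E|m_h|^2=\E|V_h-A_h|^2-|V_0|^2\le c\sqrt\eps\,M^2.
\end{equation}

Next we bound $m$ from below. Let $\Omega_0$ be the event that
$|V_t-V_0|\le M/4$ and $|J_t-I|\le1/2$ for all $t\le h$. By Doob's inequality,
\eqref{upper}, \eqref{moments} and the bound on $A$, we have
$\P(\Omega_0^c)\le c\sqrt\eps$. On $\Omega_0$,
$$|U_t^{D^3\vp}|\ge\rho^sM/4,\qquad
|\sigma(X_t)(J_t^T)^{-1}v|^2\ge\tfrac12(\lam(X_t)+\nu)|v|^2$$
for all $t\le h$ and $v\in\R^d$. Apply Proposition \ref{P2.3}(b) with
$\psi=D_{kl}\vp$ and sum over $k$ and $l$. On $\Omega_0$ this gives
$$\rho^{-2s}\sum_{k,l}|\xi_t^{D_{kl}\vp}|^2
\ge\frac{M^2}{64\rho^2}(\lam(X_t)+\nu)-cM^2\Gamma_t^4\rho^{\al-2}.$$
Integrate over $[0,h]\times\Omega_0$ and use \eqref{noise}. We get
$$\E|m_h|^2\ge b^2M^2\Big(\frac{p}{64}-c\sqrt\eps\Big).$$
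This contradicts \eqref{upper} if $\eps$ is small enough, depending only on $d$,
$\al$ and $p$. \qed

We can now finish the proof of Theorem \ref{main}. From here on constants may
depend on $a$, $\theta$ and $f$. They do not depend on $\delta$, the starting point,
or the solution.

\proof By Proposition \ref{P3.1} and interpolation, $u=u^\delta$ satisfies
$N(u)+\norm{\grad u}\le c$. In particular $g=\theta u-f$ is Lipschitz, uniformly in
$\delta$. Let $X$ be an arbitrary solution started at $x$. Use the construction of
Section 2 with
$$\rho=\delta^{1/\al},\qquad h=\rho^2/\nu=\tfrac12\rho^{2-\al},\qquad\psi=\vp.$$
Since $s>2-\al$, we have $\rho^s=o(h)$ as $\delta\to0$. Since $\vp$ is even,
\eqref{taylor} gives
$$|U_0^\vp-u(x)|\le c\rho^s,\qquad
|U_h^\vp-u(X_h)-\grad u(X_h)\cdot Z_h^0|\le c(\rho\Gamma_h)^s.$$
If $\al\le1$, then $Z_h^0=\sqrt{2\nu}\,W_h'$ is independent of $X$, and
$\E[\grad u(X_h)\cdot Z_h^0]=0$. If $\al>1$, this expectation is at most $c\rho$ in
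absolute value, and $\rho=o(h)$. For $t\le h$ and $|z|\le1$ we also have
$\E|X_t-x|+\E|Y_t^z-x|\le c(\sqrt h+\rho)$. Proposition \ref{P2.3}(a) now shows that
$$\E u(X_h)-u(x)=hg(x)+o(h).$$
Consequently
\begin{equation}\label{step}
e^{-\theta h}\E u(X_h)-u(x)+\E\int_0^he^{-\theta t}f(X_t)\,dt=o(h),
\end{equation}
uniformly over all $x$ and all solutions started at $x$.

Let $\P$ be a solution started at $w$. The conditional law of $X_{nh+\cdot}$ given
the past up to time $nh$ is almost surely a solution started at $X_{nh}$. Apply
\eqref{step} to it, multiply by $e^{-\theta nh}$, take expectations, and sum over
$n\ge0$. Letting $\delta\to0$ we obtain
$$\E\int_0^\infty e^{-\theta t}f(X_t)\,dt=\lim_{\delta\to0}u^\delta(w).$$
The right side does not involve $\P$. As $\theta$ and $f$ are arbitrary, all
solutions started at $w$ have the same one-dimensional distributions. This is true
for every $w$, and uniqueness follows from \cite[Theorem 6.2.3]{SV}. \qed

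\begin{remark}\label{drift}
{\rm Since $a$ is degenerate, a drift cannot in general be removed by Girsanov's
theorem. Nevertheless Theorem \ref{main} remains true for $\sL+\mu\cdot\grad$ if $\mu$ is
bounded and H\"older continuous of order $\gamma\in((\al-1)^+,1]$, with $K$ now
depending also on $\gamma$. Of $s$ we used only that $1\vee(2-\al)<s<2$, so we may
choose it with $s+\al-2<\gamma$. Define $B$ using the martingale part of $X$. Then
$R^\psi$ acquires the term
$\int(\mu(X)-\mu(Y^z))\cdot\grad u(Y^z)\psi(z)\,dz$, which is at most
$c[\mu]_\gamma\Gamma\rho^\gamma(N+\norm u)$. In Proposition \ref{P3.1} we may assume
$N\ge\norm u$, and then this is at most $N\Gamma\rho^{s+\al-2}$ once $\rho_0$ is small.
Its contribution to \eqref{step} is $o(h)$.}
\end{remark}

\section{Proof of Theorem \ref{geom}}

Let $r$ be small. We first check that for every $x\in\R^d$ there is $v$ with
$|v|\le1$ and
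\begin{equation}\label{target}
\dist(x+ra(x)v,\Sigma)\ge\eta r/4.
\end{equation}
If $\dist(x,\Sigma)\ge\eta r/4$, take $v=0$. Otherwise take the vector given by
\eqref{nonchar} at a nearest point of $\Sigma$, and use the uniform continuity of
$a$.

Let $h=r^2$, let $X$ be any solution started at $x$, and write
$dX_t=(2a(X_t))^{1/2}dW_t$. Put $\sigma_0=(2a(x))^{1/2}$. Then $a(x)v=\sigma_0v'$, where
$v'=\sigma_0v/2$ is bounded. By Brownian scaling there is $p>0$, independent of $x$
and $r$, such that
$$\P\Big(\sup_{h/2\le t\le h}|\sigma_0(W_t-rv')|\le\eta r/16\Big)\ge2p.$$
The function $a^{1/2}$ is bounded and uniformly continuous. Hence
$$\E\sup_{t\le h}|X_t-x-\sigma_0W_t|^2=o(h),$$
uniformly in $x$ and in the solution. By \eqref{target}, for small $h$ there is
probability at least $p$ that $\dist(X_t,\Sigma)\ge\eta r/8$ for all $t\in[h/2,h]$.
On this event
$$\int_0^h\lam(X_t)\,dt\ge\tfrac12c_1(\eta/8)^\beta h^{1+\beta/2}.$$
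The inequality $\beta<2\al/(2-\al)$ is the same as $1+\beta/2<2/(2-\al)$. So
\eqref{spread} holds for small $h$, whatever the value of $K$, and Theorem
\ref{main} applies. \qed

\begin{remark}\label{fat}
{\rm Let $\al\le1$ and let $\gamma>0$ be small. Remove from $\R$ the intervals
$(k2^{-n},k2^{-n}+2^{-n(1+\gamma)})$ for all integers $k$ and all $n\ge n_0$. If $n_0$ is
large, the remaining set $F$ has positive measure. The function
$\ell=\dist(\cdot,F)^\al$ is H\"older continuous of order $\al$, and its integral over
any interval of small length $r$ is at least $cr^{(1+\gamma)(1+\al)}$.

Suppose $a$ is bounded, $[a]_\al<\infty$, $a_{11}\equiv1$ and $\lam(x)\ge\ell(x_1)$.
The first coordinate of $X$ is a multiple of a Brownian motion. With a positive
probability not depending on $h$, its local time at time $h$ exceeds $c\sqrt h$
throughout an interval of length $c\sqrt h$. On that event
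$$\int_0^h\lam(X_t)\,dt\ge ch^{[1+(1+\gamma)(1+\al)]/2}.$$
Since $1+\al/2<2/(2-\al)$, Theorem \ref{main} applies when $\gamma$ is small. Yet $a$
may have rank one on all of $F\times\R^{d-1}$.}
\end{remark}

\section{Proof of Theorem \ref{counter}}

As in the uniformly elliptic examples of Nadirashvili \cite{N} and Safonov
\cite{S2}, we arrange that the averaged behavior at each scale depends on the
next smaller one. Here the scales are attached to different distances from the
hyperplane. It is enough to treat $d=3$, since independent Brownian coordinates
can be added. Write points as $(x,y)=(x,y_0,y_1)$.

Choose smooth nonnegative functions $\chi_+,\pi_+,\omega$ on $\R$, of period $1$, such
that $\chi_+,\pi_+\le1$, $\int_0^1\omega=1$, and
$$\chi_+=0\mbox{ on }[\tfrac12,1],\qquad
\chi_+=1\mbox{ on supp}\,\pi_+,\qquad \pi_+=1\mbox{ on supp}\,\omega.$$
Let $\chi_-$ and $\pi_-$ be the translates of $\chi_+$ and $\pi_+$ by $1/2$, so that
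$\chi_+\chi_-=0$. Put
$$\kappa_1=\frac1{6\norm\omega},\qquad\kappa_2=\frac{\kappa_1}{24\norm\omega},$$
$$f_\pm=1-(1-\kappa_1)\chi_\pm,\qquad g_\pm=1-(1-\kappa_2)\chi_\pm,$$
and
$$k(q',q,q'')=1-\pi_+(q)-\pi_-(q)+\pi_+(q)f_+(q')g_+(q'')+\pi_-(q)f_-(q')g_-(q'').$$
Then $0<k\le1$. A diffusion on the circle with coefficient $k(q',\cdot,q'')$ is slow
on the half containing $q'$ and on the half containing $q''$.

Let $\zeta$ be a smooth function, not identically zero, with $0\le\zeta\le1$ and
support in $[1,2]$. For a number $\eps\in(0,1/4)$ to be chosen, and $j\ge0$, set
$$r_j=\eps^j,\qquad q_j=q_j(y)=\eps^{1/4}r_j^{-1-\beta/2}\,y_{j\,{\rm mod}\,2}.$$
For $i=0,1$ define
\begin{equation}\label{Adef}
A_i(x,y)=\eps^{2\beta+5}\frac{|x|^\beta}{1+|x|^\beta}
+\sum_{j\ge1,\ j\equiv i\,({\rm mod}\,2)}r_j^\beta\zeta(|x|/r_j)\,k(q_{j-1},q_j,q_{j+1}).
\end{equation}
Let $a$ be the diagonal matrix with entries $1,A_0,A_1$.

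The lower bound on $\lam$ is clear. To check the regularity, put
$l_j=r_j^{1+\beta/2}\le r_j$. Our value of $\beta$ is the one for which
$l_j^\al=r_j^\beta$. So the derivatives of order $m\le2$ of the $j$th summand are
bounded by $c(\eps)l_j^{\al-m}$, and its seminorm $[\,\cdot\,]_\al$ is bounded
independently of $j$. The summands have disjoint supports. They tend to zero
uniformly, and so do their gradients if $\al>1$. The first term of \eqref{Adef} has
finite seminorm because $\beta>\al$. Hence $[a]_\al<\infty$.

Fix points $q_\pm$ with $\chi_\pm(q_\pm)=1$. Let $\sL_n^\pm$ be the operator obtained
by deleting the summands with $j>n$, and replacing $q_{n+1}$ by the constant
$q_\pm$ in the $n$th summand. Write the process as $(X_t,Y_t)$, and let
$$T_j=\inf\{t:|X_t|=r_{j-1}\},\qquad\bar\chi=1-\chi_+.$$
The next proposition says that the preference imposed at level $n$ is passed up
through all the levels.

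\begin{proposition}\label{P5.1}
If $\eps$ is small enough, then for all $1\le j\le n$ and every solution for
$\sL_n^+$ started at a point $(0,y)$,
\begin{equation}\label{ind}
\E\bar\chi(q_j(Y_{T_j}))\le
\begin{cases}\kappa_2&\mbox{if }\chi_+(q_{j-1}(y))=1,\\
1/4&\mbox{if }\chi_-(q_{j-1}(y))=1.\end{cases}
\end{equation}
\end{proposition}

\proof We use downward induction on $j$. Constants will not depend on $\eps$, $j$,
$n$ or the solution. Replace $X_t$ by $r_j^{-1}X_{r_j^2t}$, and let $Q'_t,Q_t,Q''_t$ be
the values of $q_{j-1},q_j,q_{j+1}$ at $Y_{r_j^2t}$. Then $X$ is a Brownian motion with
generator $d^2/dx^2$, and $T_j$ becomes the time $T$ at which $|X|$ reaches $1/\eps$.

Up to time $T$ the summands in \eqref{Adef} of index less than $j$ vanish. So $Q$
and $Q''$ are martingales with
\begin{align}
d\langle Q\rangle_t&=2\eps^{1/2}\zeta(|X_t|)k(Q'_t,Q_t,Q''_t)\,dt+e_t\,dt,\label{QV1}\\
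0\le e_t&\le2\eps^{1/2}1_{\{|X_t|\le2\eps^2\}}+2\eps^3,\nonumber\\
d\langle Q''\rangle_t&\le\big(2\eps^{-3/2}1_{\{|X_t|\le2\eps\}}+2\eps^3\big)dt.\label{QV2}
\end{align}
Moreover $Q'=\eps^{2+\beta}Q''$. When $j=n$, the third argument of $k$ is to be read
as $q_+$, here and below.

Divide $[0,T]$ into cycles. The first cycle runs from time $0$ to the time $S_1$ at
which $|X|=1$, and then on to the time $S_2$ at which $|X|$ next equals $0$ or
$1/\eps$. If $X_{S_2}=0$, a new cycle begins. Given the past, each cycle is the last
with probability $\eps$. Thus the number $L$ of cycles has mean $1/\eps$.

\medskip
\noindent\emph{Step 1. Displacements.} The expected occupation density of $|X|$ at
the level $v$ is at most $1$ during $[0,S_1]$, and at most $1/\eps$ during $[0,T]$.
During $[S_1,S_2]$, even conditionally on the past up to $S_1$, it is
$(v\wedge1)(1-\eps(v\vee1))$. Let $\Theta$ be the time spent in $[-2,2]$ before $S_2$.
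By Kac's moment formula $\E\Theta^4\le c$. Also $\E S_2\le1/\eps$ and
$\E T^m\le c\eps^{-2m}$ for $m\le4$. Burkholder's inequality, \eqref{QV1} and
\eqref{QV2} therefore give
\begin{gather}
\E\sup_{t\le S_2}|Q_t-Q_0|^8\le c\eps^2,\qquad
\E\sup_{S_1\le t\le S_2}|Q''_t-Q''_{S_1}|^2\le c\eps^{1/2},\label{disp1}\\
\E\sup_{t\le T}|Q'_t-Q'_0|^2\le c\eps^{5/2}.\label{disp2}
\end{gather}

\noindent\emph{Step 2. One cycle.} In this step the starting point $(0,y)$ is
arbitrary. Let $\psi$ be a periodic function with
$\psi''=\bar\chi-\omega\int_0^1\bar\chi$. Put
$$\bar k=\E k(Q'_0,Q_0,Q''_{S_1}),\qquad z=\int_1^2\zeta(v)(1-\eps v)\,dv.$$
Note that $z$ is bounded above and below by positive constants. Apply It\^o's
formula to $\psi(Q_t)$. The term $e_t$ contributes $O(\eps^2)$. In the main term,
which vanishes before $S_1$, replace $(Q'_t,Q_t,Q''_t)$ by $(Q'_0,Q_0,Q''_{S_1})$. By
\eqref{disp1}, \eqref{disp2} and the Cauchy--Schwarz inequality, the error is at most
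$c\eps^{1/2}(\E\Theta^2)^{1/2}\eps^{1/4}$. Hence
\begin{equation}\label{cycle}
\E\psi(Q_{S_2})-\psi(Q_0)=\eps^{1/2}z\bar k\,\psi''(Q_0)+O(\eps^{3/4}).
\end{equation}

The time $S_1$ is $T_{j+1}$, rescaled. So if $j<n$, the induction hypothesis bounds
$\E\bar\chi(Q''_{S_1})$. If $j=n$, the same bounds hold because $\bar\chi(q_+)=0$.

Suppose $\omega(Q_0)>0$. Then $\pi_+(Q_0)=\chi_+(Q_0)=1$. Since
$g_+\le\bar\chi+\kappa_2$, we get $\bar k\le2\kappa_2f_+(Q'_0)$.

Suppose instead that $\bar\chi(Q_0)>0$. Then $\pi_+(Q_0)=0$. Either $\pi_-(Q_0)=0$
and $\bar k=1$, or else $\chi_-(Q_0)=1$. In the latter case
$\E g_-(Q''_{S_1})\ge3/4$, because $g_-\ge1-\bar\chi$. Either way,
$\bar k\ge\frac34f_-(Q'_0)$.

Combining the two bounds,
\begin{equation}\label{Phi}
\bar k\,\psi''(Q_0)\ge\Phi(Q'_0,Q_0),\qquad
\Phi(q',q)=\tfrac34f_-(q')\bar\chi(q)-2\kappa_2\norm\omega f_+(q').
\end{equation}

\noindent\emph{Step 3. Summing over cycles.} Let $\tau_i$ be the time at which the
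$i$th cycle begins. Apply \eqref{cycle} and \eqref{Phi} conditionally on the past at
each $\tau_i$, and add. This gives
$$2\norm\psi\ge\eps^{1/2}z\,\E\sum_{i\le L}\Phi(Q'_{\tau_i},Q_{\tau_i})-c\eps^{-1/4}.$$
Each cycle is the last with conditional probability $\eps$, so
$$\E\Phi(Q'_{\tau_L},Q_{\tau_L})=\eps\,\E\sum_{i\le L}\Phi(Q'_{\tau_i},Q_{\tau_i})
\le c\eps^{1/4}.$$
Summing the first bound in \eqref{disp1} over all the cycles shows that
$\E|Q_T-Q_{\tau_L}|^8\le c\eps$. With \eqref{disp2}, we conclude that
$\E\Phi(Q'_0,Q_T)\le c\eps^{1/8}$. Therefore
$$\E\bar\chi(Q_T)\le3\kappa_2\norm\omega\frac{f_+(Q'_0)}{f_-(Q'_0)}+c\eps^{1/8}.$$
If $\chi_+(Q'_0)=1$, the ratio equals $\kappa_1$ and the first term is $\kappa_2/2$. If
$\chi_-(Q'_0)=1$, the ratio equals $1/\kappa_1$ and the first term is $1/8$. So
\eqref{ind} holds once $c\eps^{1/8}\le(\kappa_2/2)\wedge(1/8)$. \qed

Fix $\eps$ as in Proposition \ref{P5.1}, and a point $w=(0,y)$ with
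$\chi_+(q_0(y))=1$. Let $\P_n^\pm$ be solutions for $\sL_n^\pm$ started at $w$. Since
$\kappa_2\le1/4$, the proposition with $j=1$ gives
$$\E_n^+\chi_+(q_1(Y_{T_1}))\ge3/4.$$
The definition of $k$ is symmetric in $+$ and $-$, so the proposition also holds
with the signs interchanged. Its second case gives
$$\E_n^-\chi_-(q_1(Y_{T_1}))\ge3/4.$$

The coefficients of $\sL_n^\pm$ converge uniformly to those of $\sL$. Hence the laws
$\P_n^\pm$ are tight, and subsequential limits $\P^\pm$ solve the martingale problem
for $\sL$ started at $w$ \cite[Theorem 1.4.6 and Lemma 11.1.1]{SV}. Under $\P^\pm$
the first coordinate is a multiple of a Brownian motion, so $T_1$ is finite and
almost surely a continuous function of the path. Both inequalities therefore pass
to the limit. Because $\chi_++\chi_-\le1$, it follows that $\P^+\ne\P^-$. This proves
Theorem \ref{counter}. \qed

\end{document}
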